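# A short proof of convergence to equilibria for fully nonlinear parabolic systems with nonlinear boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abels, Arab and Garcke proved that a normally stable equilibrium of a fully nonlinear parabolic system with nonlinear boundary conditions is stable in $C^{2m+\alpha}$, and that nearby solutions converge exponentially to equilibria. We give a short proof. The only result on differential equations that it quotes is the classical linear Schauder theorem on a bounded time interval. A cut-off in time replaces the analysis of inhomogeneous boundary value problems on the half-line, and a geometric series replaces the normal form. The manifold of equilibria need only be $C^1$ instead of $C^2$.

## 1. The theorem

Let $m\ge1$ and $0<\alpha<1$. Let $\Omega\subset\mathbb R^n$ be a bounded domain of class $C^{2m+\alpha}$, with outer normal $\nu$. Put
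$$X=C^{2m+\alpha}(\overline\Omega;\mathbb R^N),\qquad |\cdot|=\|\cdot\|_X .$$
We omit the target spaces of functions from now on. Consider
$$\partial_tu+Au=F(u)\ \text{ in }\overline\Omega,\qquad Bu=G(u)\ \text{ on }\partial\Omega,\qquad u(0)=u_0. \tag{1}$$
Here $B=(B_1,\dots,B_{mN})$, $G=(G_1,\dots,G_{mN})$, and
$$A=\sum_{|\gamma|\le 2m}a_\gamma(x)\nabla^\gamma,\qquad B_j=\sum_{|\gamma|\le m_j}b^j_\gamma(x)\nabla^\gamma,\qquad 0\le m_j<2m.$$
The $a_\gamma$ are real $N\times N$ matrices and the $b^j_\gamma$ are real row vectors. Let $A_*$ and $B_{j*}$ denote the principal symbols. The standing assumptions are those of [1].

**(H1)** For some $R>0$, the map $F:B_{C^{2m}(\overline\Omega)}(0,R)\to C(\overline\Omega)$ is $C^1$ with $F'$ Lipschitz, and $G_j:B_{C^{m_j}(\overline\Omega)}(0,R)\to C(\partial\Omega)$ is $C^2$ with $G_j''$ Lipschitz. These maps and their first derivatives vanish at $0$. Their restrictions to $B_X(0,R)$ are $C^1$ maps into $C^\alpha(\overline\Omega)$ and $C^{2m+\alpha-m_j}(\partial\Omega)$, respectively. They may be nonlocal.

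**(H2)** $a_\gamma\in C^\alpha(\overline\Omega)$ and $b^j_\gamma\in C^{2m+\alpha-m_j}(\partial\Omega)$.

**(SP)** For $x\in\overline\Omega$ and $\xi\in\mathbb R^n\setminus\{0\}$, the eigenvalues of $A_*(x,\xi)$ have positive real part.

**(LS)** The complementing condition holds.¹ That is, let $x\in\partial\Omega$, $\xi\perp\nu(x)$, $\operatorname{Re}\lambda\ge0$, $(\xi,\lambda)\ne(0,0)$ and $h\in\mathbb C^{mN}$. Then
$$\lambda v+A_*(x,\xi+i\nu\partial_y)v=0\quad(y>0),\qquad B_{j*}(x,\xi+i\nu\partial_y)v(0)=h_j$$
has exactly one solution vanishing at infinity.

Let $\mathcal E\subset B_X(0,R)$ be the set of equilibria of (1). We call $u_0\in B_X(0,R)$ *admissible* if it satisfies the compatibility conditions
$$Bu_0=G(u_0),\qquad B_ju_1=G_j'(u_0)u_1\ \text{ whenever }m_j=0,\qquad\text{where } u_1:=F(u_0)-Au_0 .$$

Put $\mathcal K=\{\varphi\in X: A\varphi=0,\ B\varphi=0\}$. We call $\lambda\in\mathbb C$ an *eigenvalue* if $A\varphi=\lambda\varphi$ and $B\varphi=0$ for some nonzero $\varphi\in X+iX$. We use normal stability in the following form.

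**(N1)** There is a $C^1$ map $\Psi$ from a neighbourhood of $0$ in $\mathcal K$ into $X$, with values in $\mathcal E$, such that $\Psi(0)=0$ and $\Psi'(0)h=h$ for all $h\in\mathcal K$.

**(N2)** If $\varphi\in X$, $B\varphi=0$ and $A\varphi\in\mathcal K$, then $A\varphi=0$.

**(N3)** Every nonzero eigenvalue has positive real part.

Let $\omega_0$ be the infimum of the real parts of the nonzero eigenvalues.

> **Theorem.** Assume (H1), (H2), (SP), (LS) and (N1)–(N3). Then $\omega_0>0$, and for each $\sigma\in(0,\omega_0)$ there are $\delta,C>0$ with the following property. For every admissible $u_0$ with $|u_0|\le\delta$, problem (1) has a global solution $u$, and there is $u_\infty\in\mathcal E$ such that
> $$|u(t)|\le C|u_0|,\qquad |u(t)-u_\infty|\le Ce^{-\sigma t}|u_0|\qquad(t\ge0). \tag{2}$$
> On every interval $[0,\tau]$, the solution is unique among those that stay in a fixed neighbourhood of $0$ in $X$.

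Solutions are understood to be of class $C^{1+\alpha/2m,\,2m+\alpha}$ on bounded time intervals. The first estimate in (2) gives stability. The uniqueness statement in [1] concerns a small ball of this parabolic Hölder space and is covered by ours.

**The theorem contains the main result of [1], Theorem 3.1.** There, $A_0$ is the realization of $A$ in $C(\overline\Omega)$ with boundary condition $B\varphi=0$, and the following is assumed:

1. Near $0$, the set $\mathcal E$ is a finite-dimensional $C^2$ manifold in $X$.
2. $T_0\mathcal E=\ker A_0$.
3. $C(\overline\Omega)=\ker A_0\oplus\operatorname{ran}A_0$.
4. All nonzero points of the spectrum of $A_0$ have positive real part.

The domain of $A_0$ contains $\{\varphi\in X:B\varphi=0\}$. Assumption 2 gives $\ker A_0\subset X$, so $\ker A_0=\mathcal K$. A parametrization of $\mathcal E$ then gives (N1) after a linear change of parameter. Assumptions 3 and 4 imply (N2) and (N3). The further "normality condition" imposed on $B$ in [1] plays no role below.

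¹ In [1] the restriction $(\xi,\lambda)\neq(0,0)$ is printed as $\lambda\ne0$. However, (LS) is explicitly identified there with the complementing condition of [5], which is the one stated here, and it is used to invoke Theorem S below. We use (SP) and (LS) only through that theorem.

## 2. Previous proofs, and what is new

Prüss, Simonett and Zacher [10] gave a direct proof of this "generalized principle of linearized stability" for quasilinear problems in an $L_p$ setting, including nonlinear boundary conditions. Their proof avoids centre manifolds (for those, see [7]). It writes $\mathcal E$ as a graph, transforms the equation to a normal form, and applies exponentially weighted maximal regularity on the half-line. In [11] they treated abstract fully nonlinear equations without nonlinear boundary conditions.

Abels, Arab and Garcke [1] carried out this scheme for (1), building on [3, 8]. Theirs is the only proof I know in this generality. In addition to the Schauder theorem and local existence, it uses:

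- sectoriality in $C(\overline\Omega)$, the characterization of the associated interpolation spaces, and elliptic Schauder theory;
- an explicit operator that lifts boundary data for systems, and a Balakrishnan-type representation formula;
- weighted maximal Hölder regularity on $[0,\infty)$ with inhomogeneous boundary data, proved in a long appendix;
- the normal form and Hölder estimates for its nonlinearities, which use the $C^2$ regularity of $\mathcal E$;
- an exit-time argument, complicated by the fact that solutions need not be continuous in $X$.

Two recent papers treat related problems. Matioc and Walker [9] use the normal form for abstract quasilinear equations in interpolation spaces. Stolarski and Waldron [14, §2] give a short compactness argument for second-order quasilinear equations on closed manifolds with self-adjoint linearization. Neither result covers (1).

**The proof below uses none of the five items in this list.** Its main step is the inequality
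$$\operatorname{dist}(w(T),\mathcal K)\le Me^{-\omega T}|w(0)|+C_T\,\|(\partial_tw+Aw,\ Bw)\|,$$
proved in Lemma 2 by a cut-off in time. Only $M$ has to be independent of $T$. No control of $C_T$ is needed, because we fix $T$ first and then make the nonlinear terms small. We apply the inequality to the difference between the solution and a *constant* equilibrium, which is updated at times $T,2T,\dots$. Since $\Psi$ is never differentiated along a trajectory, $C^1$ regularity suffices.

The individual devices have precedents. Updating the reference equilibrium on successive intervals is an idea from geometric analysis; see Allard and Almgren [2], Cheeger and Tian [4], and Šešum [12]. Lemma 1 is the usual argument for eventually compact semigroups [6, Chapter V], written out because our semigroup need not be strongly continuous. Lemmas 3 and 4 are the standard local theory, as in [1, 3], and are proved here in full. What is new is the reduction of the whole theorem, through Lemma 2, to the finite-time Schauder theorem, together with the resulting $C^1$ version in this setting.

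## 3. The Schauder theorem

Put $\beta=\alpha/2m$. For $D=\overline\Omega$ or $D=\partial\Omega$ and non-integer $s>0$, let
$$H^s_T(D)=C^{s/2m}([0,T];C(D))\cap B([0,T];C^s(D))$$
be the usual parabolic Hölder space. In this formula $B$ denotes bounded functions. The solution space is $\mathbb E_T=C^{1+\beta,\,2m+\alpha}([0,T]\times\overline\Omega)$, with the norm
$$\|u\|_T=\sup_{0\le t\le T}|u(t)|+\|\partial_tu\|_{H^\alpha_T(\overline\Omega)} .$$
The data space is
$$\mathbb D_T=H^\alpha_T(\overline\Omega)\times\prod_jH_T^{2m+\alpha-m_j}(\partial\Omega).$$

Let $\theta_k=(2m+\alpha-k)/2m$. For $1\le k\le 2m$, apply the elementary interpolation inequality $\|\varphi\|_{C^k}\le C\|\varphi\|_{C^\alpha}^{\theta_k}|\varphi|^{1-\theta_k}$ to $\varphi=u(t)-u(s)$. This gives
$$\|u\|_{C^{\theta_k}([0,T];C^k)}\le C\sup_t\big(|u(t)|+\|\partial_tu(t)\|_{C^\alpha}\big)\le C\|u\|_T, \tag{3}$$
with $C$ independent of $T$. For $k=0$, the left side is at most $C\|u\|_T$ by definition.

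Write
$$\mathcal Lw=(\partial_tw+Aw,\ Bw),\qquad \mathcal N(u)=(F(u),G(u)).$$
Then (1) reads $\mathcal Lu=\mathcal N(u)$, $u(0)=u_0$. We call $\varphi\in X$ and $(f,g)\in\mathbb D_T$ *compatible* if
$$B\varphi=g(0),\qquad B_j(f(0)-A\varphi)=\partial_tg_j(0)\ \text{ whenever }m_j=0 .$$
For every $w\in\mathbb E_T$, the value $w(0)$ and the data $\mathcal Lw\in\mathbb D_T$ are compatible: differentiate $B_jw$ in time when $m_j=0$. For the same reason, every value of a solution of (1) is admissible.

> **Theorem S** (Solonnikov [13, Theorem 4.9]; see also [5, Theorem VI.21]). Assume (H2), (SP) and (LS), and let $0<T<\infty$. For compatible $\varphi\in X$ and $(f,g)\in\mathbb D_T$, there is a unique $w\in\mathbb E_T$ with $\mathcal Lw=(f,g)$ and $w(0)=\varphi$. There is a constant $K_T$ such that
> $$\|w\|_T\le K_T\big(|w(0)|+\|\mathcal Lw\|_{\mathbb D_T}\big)\qquad\text{for all }w\in\mathbb E_T. \tag{4}$$

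This classical theorem is also the starting point of [1]. It involves no spectral hypothesis and gives no decay. We assume nothing about the growth of $K_T$.

## 4. Two linear lemmas

Let $Y$ be the closed subspace of those $\varphi\in X$ that are compatible with zero data. For $\varphi\in Y$, let $z(t)=S(t)\varphi$ be the solution of $\mathcal Lz=0$, $z(0)=\varphi$. By Theorem S, the $S(t)$ form a semigroup of bounded operators on $Y$, with $\|S(t)\|\le K_1$ for $t\le1$. All distances below are taken in $X$.

**Lemma 1.** *The space $\mathcal K$ is finite-dimensional and $\omega_0>0$. For $0<\omega<\omega_0$ there is $M_0$ such that*
$$\operatorname{dist}(S(t)\varphi,\mathcal K)\le M_0e^{-\omega t}|\varphi|\qquad(\varphi\in Y,\ t\ge0).$$

*Proof.* We complexify all spaces; the real statement follows by taking real parts.

Let $z=S(\cdot)\varphi$. The function $tz(t)$ vanishes at $t=0$ and satisfies $\mathcal L(tz)=(z,0)$. Hence (4) gives
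$$|S(1)\varphi|\le K_1\|z\|_{H^\alpha_1(\overline\Omega)} .$$
The map $\varphi\mapsto z$ is bounded into $\mathbb E_1$, which embeds compactly in $H_1^\alpha(\overline\Omega)$ by Arzelà–Ascoli. Thus $S(1)$ is compact.

Fix any $\omega>0$. By the Riesz theory of compact operators, $Y=V\oplus W$ with closed $S(1)$-invariant subspaces $V$ and $W$ as follows. The space $V$ is the finite-dimensional sum of the generalized eigenspaces of $S(1)$ for the eigenvalues of modulus at least $e^{-\omega}$. On $W$, the spectral radius of $S(1)$ is less than $e^{-\omega}$.

Each $S(t)$ commutes with $S(1)$ and therefore preserves $V$. Orbits are $C^1$ in the supremum norm and satisfy $\partial_tz=-Az$. Since $V$ is finite-dimensional, it follows that $AV\subset V$ and $S(t)|_V=e^{-tA|_V}$. So every eigenvalue of $A|_V$ is an eigenvalue in the sense of §1, with real part at most $\omega$.

Conversely, if $A\varphi=\lambda\varphi$, $B\varphi=0$ and $\operatorname{Re}\lambda\le\omega$, then $\varphi\in Y$ and $S(t)\varphi=e^{-\lambda t}\varphi$, so $\varphi\in V$. Hence $\mathcal K\subset V$, and only finitely many eigenvalues have real part at most $\omega$. With (N3), this gives $\omega_0>0$.

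Now let $\omega<\omega_0$. Then $A|_V$ is nilpotent, and (N2) forces $A|_V=0$. So $V=\mathcal K$. Write $\varphi=\varphi_V+\varphi_W$ and $\ell=\lfloor t\rfloor$. By the spectral radius formula,
$$|S(t)\varphi-\varphi_V|=|S(t-\ell)S(1)^\ell\varphi_W|\le M_0e^{-\omega t}|\varphi|.\qquad\blacksquare$$

The next lemma applies to arbitrary functions, whatever their boundary values.

**Lemma 2.** *Let $0<\omega<\omega_0$. There is a constant $M$, and for each $T\ge2$ a constant $C_T$, such that*
$$\operatorname{dist}(w(T),\mathcal K)\le Me^{-\omega T}|w(0)|+C_T\|\mathcal Lw\|_{\mathbb D_T}\qquad(w\in\mathbb E_T).$$

*Proof.* Fix a smooth function $\chi(t)$ that vanishes near $0$ and equals $1$ for $t\ge1$. The data $\chi\mathcal Lw$ are compatible with the initial value $0$. So Theorem S gives $y\in\mathbb E_T$ with
$$\mathcal Ly=\chi\mathcal Lw,\qquad y(0)=0,\qquad \|y\|_T\le C_T'\|\mathcal Lw\|_{\mathbb D_T}.$$
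The difference $z=w-y$ satisfies $\mathcal Lz=0$ on $[1,T]$. Hence $z(1)\in Y$ and $z(T)=S(T-1)z(1)$. By Lemma 1,
$$\operatorname{dist}(w(T),\mathcal K)\le |y(T)|+M_0e^{-\omega(T-1)}\big(|w(1)|+|y(1)|\big).$$
Finally, (4) on $[0,1]$ gives $|w(1)|\le K_1(|w(0)|+\|\mathcal Lw\|_{\mathbb D_T})$. The claim follows with $M=M_0K_1e^\omega$. ∎

## 5. Local existence

**Lemma 3.** *There is a function $\varepsilon(r)$, independent of $T$ and tending to $0$ as $r\to0$, such that for small $r$*
$$\|\mathcal N(u)-\mathcal N(v)\|_{\mathbb D_T}\le\varepsilon(r)\|u-v\|_T\qquad\text{if }\ \|u\|_T,\|v\|_T\le r .$$

*Proof.* Let $(P,k,D)$ be either $(F,2m,\overline\Omega)$ or $(G_j,m_j,\partial\Omega)$. Put $w=u-v$ and $v_s=v+sw$. We must estimate
$$P(u)-P(v)=\int_0^1P'(v_s)w\,ds$$
in $B([0,T];C^{2m+\alpha-k}(D))$ and in $C^{\theta_k}([0,T];C(D))$.

The first norm is at most
$$\sup_{|\varphi|\le r}\|P'(\varphi)\|_{X\to C^{2m+\alpha-k}(D)}\ \|w\|_T,$$
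and the supremum tends to $0$ with $r$ by (H1).

For the second norm, we claim that $t\mapsto P'(v_s(t))$, with values in the bounded operators $C^k(\overline\Omega)\to C(D)$, has $C^{\theta_k}$ norm at most $Cr$.

- If $k\ge1$, then $\theta_k<1$. The claim follows from (3), because $P'$ is Lipschitz and $P'(0)=0$.
- If $k=0$, then $\theta_k=1+\beta$. Again $\|P'(v_s(t))\|\le Cr$. Moreover, $\partial_tP'(v_s)=P''(v_s)\partial_tv_s$. The factor $P''(v_s)$ has bounded $C^\beta$ norm, since $P''$ is bounded and Lipschitz. The factor $\partial_tv_s$ has $C^\beta$ norm at most $r$.

By (3) and the product rule for Hölder norms, the second norm is at most $Cr\|w\|_T$. None of the constants depends on $T$. ∎

**Lemma 4.** *Fix $T>0$. For every sufficiently small admissible $u_0$, problem (1) has a solution $u\in\mathbb E_T$ with $\|u\|_T\le2K_T|u_0|$.*

*Proof.* Choose $r>0$ with $K_T\varepsilon(r)\le\frac12$. With $u_1=F(u_0)-Au_0$, consider the closed set
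$$\Sigma=\{v\in\mathbb E_T:\ \|v\|_T\le r,\ v(0)=u_0,\ \partial_tv(0)=u_1\}.$$

We first check that $\Sigma$ is nonempty for small $u_0$. Extend $u_1$ to $\mathbb R^n$ with $C^\alpha$ norm at most $C|u_0|$, and let $J(t)$ be its mollification at scale $t^{1/2m}$. For $0<t\le T$ and $i=1,2$, the standard mollifier estimates bound each of
$$t|J(t)|,\qquad \|J(t)\|_{C^\alpha},\qquad t\|\partial_tJ(t)\|_{C^\alpha},\qquad t^{i-\beta}\|\partial_t^iJ(t)\|_\infty$$
by $C|u_0|$, where $C$ may depend on $T$. So $v(t)=u_0+tJ(t)$ satisfies $\partial_tv(0)=u_1$ and
$$|v(t)|+\|\partial_tv(t)\|_{C^\alpha}+t^{1-\beta}\|\partial_t^2v(t)\|_\infty\le C|u_0|.$$
Integrating the bound on $\partial_t^2v$ gives $\|v\|_T\le C|u_0|$. Thus $v\in\Sigma$ if $u_0$ is small.

For any $v\in\Sigma$, admissibility of $u_0$ says exactly that $u_0$ and $\mathcal N(v)$ are compatible. Let $\Gamma v$ be the solution of $\mathcal L(\Gamma v)=\mathcal N(v)$ with initial value $u_0$. The equation gives $\partial_t(\Gamma v)(0)=u_1$. By (4) and Lemma 3,
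$$\|\Gamma v\|_T\le K_T|u_0|+\tfrac12\|v\|_T,\qquad \|\Gamma v-\Gamma\tilde v\|_T\le\tfrac12\|v-\tilde v\|_T .$$
If $K_T|u_0|\le r/2$, then $\Gamma$ is a contraction of $\Sigma$. Its fixed point is the required solution. ∎

## 6. Proof of the theorem

Choose $\omega\in(\sigma,\omega_0)$, and let $M$ be the constant of Lemma 2. Fix $T\ge2$ so large that
$$Me^{-\omega T}\le q/2,\qquad\text{where } q:=e^{-\sigma T}<1 .$$
This $T$ stays fixed, and we write $K=K_T$.

### One step

*There is $\delta_0>0$ with the following property. Let $u_0$ be admissible, let $\zeta\in\mathcal K$, put $d=|u_0-\Psi(\zeta)|$, and suppose that $|\zeta|+d\le\delta_0$. Then there are a solution $u\in\mathbb E_T$ of (1) and an $h\in\mathcal K$ with*
$$\|u-\Psi(\zeta)\|_T\le2Kd,\qquad |h|\le4Kd,\qquad |u(T)-\Psi(\zeta+h)|\le qd. \tag{5}$$

To prove this, write $o(1)$ for quantities that tend to $0$ with $\delta_0$, uniformly in $u_0$ and $\zeta$. We have $|\Psi(\zeta)|=o(1)$ and $|u_0|=o(1)$. So Lemma 4 gives a solution with $\|u\|_T=o(1)$.

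Put $w=u-\Psi(\zeta)$. Since $\Psi(\zeta)$ is an equilibrium, $\mathcal Lw=\mathcal N(u)-\mathcal N(\Psi(\zeta))$. Lemma 3 gives $\|\mathcal Lw\|_{\mathbb D_T}\le o(1)\|w\|_T$. Absorbing this term in (4), we obtain
$$\|w\|_T\le2Kd,\qquad \|\mathcal Lw\|_{\mathbb D_T}\le o(1)\,d .$$

Let $h$ be a point of $\mathcal K$ nearest to $w(T)$. Then $|h|\le2|w(T)|\le4Kd$, and Lemma 2 gives
$$|u(T)-\Psi(\zeta)-h|\le\big(q/2+o(1)\big)d .$$
Since $\Psi$ is $C^1$ and $\Psi'(0)$ is the identity on $\mathcal K$,
$$|\Psi(\zeta+h)-\Psi(\zeta)-h|\le o(1)|h|\le o(1)\,d .$$
Adding the last two estimates proves (5) for small $\delta_0$.

### Iteration

Decrease $\delta_0$ so that $\|\Psi'-\mathrm{id}\|\le\frac12$ on $U=\{\zeta\in\mathcal K:|\zeta|\le\delta_0\}$. Let $u_0$ be admissible with
$$\Big(1+\frac{4K}{1-q}\Big)|u_0|\le\delta_0 .$$
Start with $\zeta_0=0$ and $d_0=|u_0|$. Apply the step successively on the intervals $[iT,(i+1)T]$, each time setting $\zeta_{i+1}=\zeta_i+h$. By induction,
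$$d_i:=|u(iT)-\Psi(\zeta_i)|\le q^id_0,\qquad |\zeta_{i+1}-\zeta_i|\le4Kq^id_0 .$$
These bounds keep $|\zeta_i|+d_i\le\delta_0$, and $u(iT)$ is admissible because it is a value of a solution. So the step can always be repeated. At each junction both $u$ and $\partial_tu=F(u)-Au$ match, so the pieces form a global solution.

The $\zeta_i$ converge to some $\zeta_\infty\in U$, with $|\zeta_i-\zeta_\infty|\le4Kq^id_0/(1-q)$. Put $u_\infty=\Psi(\zeta_\infty)\in\mathcal E$. Since $\Psi$ is $2$-Lipschitz on $U$, (5) gives
$$\|u(iT+\cdot)-u_\infty\|_T\le\Big(2K+\frac{8K}{1-q}\Big)q^id_0 . \tag{6}$$
For $t\in[iT,(i+1)T]$ we have $q^i\le q^{-1}e^{-\sigma t}$. Also $|u_\infty|\le2|\zeta_\infty|\le C|u_0|$. This proves both estimates in (2).

### Uniqueness

Let $u,v\in\mathbb E_\tau$ be solutions with the same initial value and with $|u(t)|,|v(t)|\le\rho$. We show that $u=v$ if $\rho$ is a sufficiently small constant. By subdividing the interval, we may assume $\tau\le1$.

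The equation $\partial_tu=F(u)-Au$ gives $\|\partial_tu(t)\|_{C^\alpha}\le C\rho$. By (3), $\|u\|_{C^\beta([0,\tau];C^{2m})}\le C\rho$. Using the equation again, we get $\|u\|_\tau\le C\rho$, with $C$ independent of $\tau$. The same holds for $v$.

The difference $w=u-v$ satisfies $w(0)=\partial_tw(0)=0$. Extending it by zero to $[\tau-1,\tau]$ therefore changes neither its norm nor that of $\mathcal Lw$. By (4) on this interval and Lemma 3,
$$\|w\|_\tau\le K_1\varepsilon(C\rho)\|w\|_\tau .$$
Fix $\rho$ with $K_1\varepsilon(C\rho)<1$. Then $w=0$. After decreasing $\delta$, the solution constructed above stays in the ball of radius $\rho$, by (2). This completes the proof. ∎

**Remark.** The proof in [1] ends with a decay estimate in terms of the deviation of $u_0$ from $\mathcal E$. This also follows here. Applying our construction and uniqueness to a small equilibrium $u_0$ gives $u_0=u_\infty\in\Psi(U)$. So $\mathcal E$ coincides with $\Psi(U)$ near $0$, although we did not assume this.

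Now start the iteration at a point $\zeta_0\in U$ that minimizes $|u_0-\Psi(\zeta)|$. Then $d_0\le|u_0|$ and $|\zeta_0|\le2|\Psi(\zeta_0)|\le4|u_0|$. For small $u_0$ the iteration therefore runs as before, and $d_0=\operatorname{dist}(u_0,\mathcal E)$. Estimate (6) gives
$$|u(t)-u_\infty|\le Ce^{-\sigma t}\operatorname{dist}(u_0,\mathcal E).$$
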